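\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ci}{\mathbb S}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\Fo}{\mathcal F}
\newcommand{\Mo}{\mathsf A}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defin}[prop]{Definition}

\begin{document}

\title{Closed leaves and physical measures in Anosov flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flag manifold, Anosov representation, tautological foliation}

\begin{abstract}
Let $\Gamma$ be a closed orientable surface group of genus at least $2$, and let
$\rho:\Gamma\to\mathrm{SL}(3,\R)$ be Anosov but not hyperconvex. Barbot attached
to $\rho$ a flag manifold with two tautological foliations. He showed that they
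are not minimal when $\rho$ is strongly irreducible, and suspected that they never
have a closed leaf. We prove that each of these foliations is either
topologically conjugate to a horocyclic foliation or non-uniformly hyperbolic.
The first case occurs exactly when the corresponding limit curve is a projective
line. In the second case the entropy is positive, the closed leaves counted by
their unstable multiplier have critical exponent exactly $1$, and almost every
orbit equidistributes towards one of finitely many ergodic hyperbolic measures.
Barbot's volume preserving examples are ergodic. We also prove that the
topological actions on the invariant M\"obius bands determine $\rho$. This answers
Barbot's Questions 3, 4 and 5.
\end{abstract}

\maketitle

\section{Introduction}

The flag variety $X$ consists of the pairs $(p,d)$ formed by a line $d$ of the real
projective plane and a point $p$ of $d$. It is homogeneous under
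$G=\mathrm{SL}(3,\R)$.

Let $\Gamma$ be the fundamental group of a closed orientable surface $\Sigma$ of
genus at least $2$. A representation $\rho:\Gamma\to G$ which is Anosov in the
sense of Labourie \cite{La} preserves a simple closed curve $L$ in the projective
plane, and another one, $L^\ast$, in the dual plane. We always assume that $\rho$
is \emph{not hyperconvex}, i.e., not in the Hitchin component. T.~Barbot
\cite{Ba2}, extending his work \cite{Ba1} on reducible representations, proved
the following:

-- The group $\Gamma$ acts freely and properly on the set $\Omega$ of flags
$(p,d)$ with $p\notin L$ and $d\notin L^\ast$. The quotient $M$ carries two
\emph{tautological foliations}: $p$ is constant along the leaves of $\Fo_1$, and
$d$ along those of $\Fo_2$.

-- If $L$ is a projective line, $\Fo_2$ is topologically conjugate to the strong
stable foliation of an Anosov flow. Otherwise, $\Fo_2$ is not minimal. The same
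holds for $L^\ast$ and $\Fo_1$.

He asked whether these foliations are uniquely ergodic (Question 4 of
\cite{Ba2}), and whether they can have a closed leaf or positive entropy
(Question 5). He expected that there are no closed leaves.

Much has been learned since about these representations. The manifold $M$ is
compact \cite{GW}, and Brum, Carvajales and Potrie \cite{BCP} recently determined
its topology, which was Question 1. Barbot and J.~Lee observed that the space of
these representations is disconnected, which was Question 2 (see \cite{KK}).
Unbounded families were built in \cite{BD}, the Hausdorff dimension of $L$ is
studied in \cite{LPX,Yao}, and the foliations of the hyperconvex case in
\cite{NR}. For a non-minimal $\Fo_2$, however, we know of no progress on
Questions 4 and 5, even in a single example.

We answer both questions for every $\rho$. Since duality exchanges the two
foliations, we only discuss $\Fo_2$. \emph{Assume that $L$ is not a projective
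line}; this holds in particular if $\rho$ is irreducible. Then:

-- \emph{The foliation $\Fo_2$ has infinitely many closed leaves, all of saddle
type. If $\Lambda>1$ denotes the unstable multiplier of a closed leaf, the series
$\sum\Lambda^{-s}$ converges if and only if $s>1$} (Theorem~\ref{count}).

-- \emph{Its topological entropy is positive} (Proposition~\ref{entropy}).

-- \emph{There are finitely many ergodic hyperbolic measures such that Lebesgue
almost every orbit equidistributes towards one of them, and has the same Lyapunov
exponents} (Theorem~\ref{physical}).

-- \emph{If $\rho(\Gamma)$ fixes a non-zero vector, which is the volume preserving
case pointed out in \cite{Ba1,Ba2}, then the volume is ergodic and has positive
entropy} (Theorem~\ref{volume}).

Hence minimality, unique ergodicity, zero entropy and the absence of closed leaves
are all equivalent to $L$ being a line (Theorem~\ref{dichotomy}). Barbot's
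expectation fails in every case which is not horocyclic. The exponent $1$ is the
one found by Potrie and Sambarino \cite{PS} for hyperconvex representations.
There the sum is over all conjugacy classes of $\Gamma$; here it is over those
for which a segment between the attracting and repelling points avoids $L$.

We also answer Question 3 of \cite{Ba2}: the topological actions on the two
invariant M\"obius bands determine $\rho$ up to conjugacy. If $L$ is not a line,
one band is enough (Theorem~\ref{rigid}).

A leaf of $\Fo_2$ is a light ray which stops when it meets $L$. It is delayed each
time it grazes $L$, and the main task is to show that this is rare. The key point
is that $L$ has very few supporting lines (Lemma~\ref{maxima}), for a reason close
to the sparseness of simple geodesics \cite{BS}. The estimate we deduce
(Proposition~\ref{visible}) plays the role of the growth lemmas for dispersing
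billiards \cite{CM}. Rescaling limits were used by Rossi \cite{Ro} for the related
problem of visible parts of self-affine sets. Physical measures are obtained by
pushing forward the length of a curve, as in \cite{ABV}, and ergodicity by Hopf's
argument.

\section{Definitions}

\subsection{Anosov flag manifolds}

Let $V=\R^3$, with its Euclidean norm. An element $\gamma\in\Gamma$ acts on
$V^\ast$ by $\gamma\ell=\ell\circ\rho(\gamma)^{-1}$. A non-zero form $\ell$
defines a line $[\ell]$ of $P(V)$. We fix a hyperbolic metric on $\Sigma$. Let
$H=\mathrm{SL}(2,\R)$, let $o\in\Hy$ be the fixed point of $\mathrm{SO}(2)$, and
let $|\gamma|$ be the translation length of $\gamma$. The signs $\lesssim$ and
$\asymp$ denote inequalities up to positive multiplicative constants.

We use the following known properties of $\rho$. Section numbers of \cite{Ba2}
refer to the 2005 version.

(P1) \cite[\S 3, \S 6.4]{Ba2} The curves $L$, $L^\ast$ are the images of continuous
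equivariant maps from $\partial\Hy$ to $P(V)$, $P(V^\ast)$. The point of $x$ lies
on the line of $y$ if and only if $x=y$. For $\gamma\neq1$, $\rho(\gamma)$ has
real eigenvalues with $|\lambda_1|>|\lambda_2|>|\lambda_3|$, and its attracting
flag is the flag of the attracting point of $\gamma$. The preimage of $L$ in the
unit sphere is connected.

(P2) \cite[\S 5]{Ba2}, \cite{GW} The action on $\Omega$ is free, proper and
cocompact.

(P3) \cite{GGKW,BPS} If $\sigma_1\geq\sigma_2\geq\sigma_3$ are the singular values
of $\rho(\gamma)$, the ratios $\sigma_1/\sigma_2$ and $\sigma_2/\sigma_3$ grow at
least exponentially with $d(o,\gamma o)$. If $\gamma_no\to x$ and
$\gamma_n^{-1}o\to y$ in $\partial\Hy$, any limit of
$\rho(\gamma_n)/\|\rho(\gamma_n)\|$ has for image the point of $x$ and for kernel
the line of $y$.

We fix an invariant Riemannian metric on $\Omega$, and a compact set
$F\subset\Omega$ such that the translates of its interior cover $\Omega$.

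\subsection{Lifting the limit curves}\label{lifting}

Let $\Ci=\R/2\pi\Z$ be the circle of half-lines of $\R^2$, a double covering of
$\partial\Hy$. An arc of $\Ci$ is \emph{short} if its length is less than $\pi$.
By (P1), $L$ lifts to a continuous family of unit vectors $\xi_x$, $x\in\Ci$, with
$\xi_{x+\pi}=-\xi_x$. We write $\ell[x]=\ell(\xi_x)$, and view forms as odd
functions on $\Ci$. The curve $L^\ast$ lifts to unit forms $\eta_x$ such that
\[ \eta_x[y]\ \mbox{ has the sign of }\ \sin(y-x). \]
Each $\gamma$ has a unique lift to $H$ such that $\rho(\gamma)\xi_x$ is a positive
multiple of $\xi_{\gamma x}$. Thus $\Gamma$ becomes a lattice of $H$ not
containing $-1$. We fix a compact set $K\subset H$ with $\Gamma K=H$.

If $\gamma\ne1$ has positive trace, it has repelling and attracting fixed points
$\gamma^-<\gamma^+<\gamma^-+\pi$ in $\Ci$, defined up to adding $\pi$ to both. If
it has negative trace, then $\lambda_1,\lambda_3<0<\lambda_2$. Elements of
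negative trace exist, for instance commutators of elements with crossing axes.
Their attracting points are therefore dense in $\partial\Hy$.

\subsection{Leaves and gaps}\label{gaps}

Let $\mathcal L$ be the closed cone of multiples of the forms $\eta_x$. A form
$\ell\notin\mathcal L$ has a zero $x\in\Ci$, and there is $\kappa_x\neq0$ such
that
\begin{equation}\label{kappa}
\det(p,\xi_x,p')=\kappa_x\big(\eta_x(p)\,\ell(p')-\ell(p)\,\eta_x(p')\big)
\qquad(p,p'\in V).
\end{equation}
For a short arc $(a,b)$, put $\ell_{ab}=\det(\xi_a,\cdot,\xi_b)$. If $a$ and $b$
are zeros of $\ell$, then \eqref{kappa} gives
$\ell_{ab}=\kappa_a\eta_a[b]\,\ell=-\kappa_b\eta_b[a]\,\ell$. Hence the sign of
$\kappa_x$ does not depend on the zero $x$. We call $\ell$ \emph{direct} if this
sign is positive. The sign is $\Gamma$-invariant, locally constant on
$V^\ast\setminus\mathcal L$, and reversed by $\ell\mapsto-\ell$. The direct forms
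vanishing at $a$ and $b$ are the positive multiples of $\ell_{ab}$.

Let $\ell$ be direct. Orient the plane $\ker\ell$ by the bases $(q,q')$ such that
$\det(q,p,q')>0$ when $\ell(p)>0$. By \eqref{kappa}, if $x$ is a zero of $\ell$,
the half of the unit circle of $\ker\ell$ which follows $\xi_x$ is
$\{\eta_x>0\}$. So the zeros of $\ell$ appear on this circle in the cyclic order
of $\Ci$.

\begin{defin}
A gap of a direct form $\ell$ is a connected component of
$\{x\in\Ci:\ell[x]>0\}$.
\end{defin}

It follows that the leaves of $\Fo_2$ in $\Omega$ carried by $[\ell]$ correspond
bijectively to the gaps $(a,b)$ of $\ell$: the leaf is the projection of the
oriented arc from $\xi_a$ to $\xi_b$. Its points are the intersections of
$[\ell]$ with the lines $[\eta_x]$, $x\in(a,b)$. We call $[\xi_b]$ its \emph{end}.
A short arc $(a,b)$ is a gap if and only if $\ell_{ab}>0$ on it.

In particular $\Fo_2$ is oriented. We parametrize it by any smooth non-singular
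flow $\psi^\tau$ on $M$, also lifted to $\Omega$. Reversing the orientation of
$\Ci$ reverses the flow, so every statement on forward orbits has a backward
counterpart.

\begin{lem}\label{limit}
Let $z_n\in\gamma_nF$ converge to $(p,d)\in X$, with
$\gamma_no\to x\in\partial\Hy$. Then $p=[\xi_x]$ or $d=[\eta_x]$. In particular,
if $\psi^\tau z\in\gamma_\tau F$ and the leaf of $z$ has end $[\xi_b]$, then
$\gamma_\tau o\to b$ as $\tau\to+\infty$.
\end{lem}

\begin{proof}
We may assume $\gamma_n^{-1}o\to y$ and $\gamma_n^{-1}z_n\to(p',d')\in F$. Either
$p'\notin[\eta_y]$ or $[\xi_y]\notin d'$, since otherwise
$p'=d'\cap[\eta_y]=[\xi_y]$. Apply (P3) to $\gamma_n$ in the first case, and to
$\gamma_n^{-1}$ in the second.
\end{proof}

\begin{lem}\label{union}
A short open arc which is a union of gaps is a gap.
\end{lem}

\begin{proof}
Let $(u,v)$ be such an arc, and assume that it is not a gap. The form
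$\eta_u-\eta_v$ is positive on $[u,v]$. Let $\theta\geq0$ be the least number such
that $\ell=\ell_{uv}+\theta(\eta_u-\eta_v)$ is non-negative on $[u,v]$. Then
$\ell$ has a zero $x\in(u,v)$. The forms of the segment from $\ell_{uv}$ to $\ell$
are non-zero, non-negative at $u$ and $v$, and non-positive at $x$. So they avoid
$\mathcal L$, and $\ell$ is direct. Let $(a,b)\subset(u,v)$ be a gap containing
$x$. By \eqref{kappa},
$\ell_{ab}[x]=\kappa_x(\eta_x[a]\ell[b]-\ell[a]\eta_x[b])\leq0$, a contradiction.
\end{proof}

\section{General properties of the limit curve}\label{general}

From now on, except in Theorem~\ref{dichotomy} and Corollary~\ref{q3}, \emph{$L$
is not a projective line.}

\begin{lem}\label{flat}
A form vanishing on a non-trivial arc of $\Ci$ is zero.
\end{lem}

\begin{proof}
Assume that an arc $J$ of $\partial\Hy$ is mapped into a line $d$. After shrinking
$J$, there is $\gamma$ such that the arcs $\gamma^nJ$ increase and fill the
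complement of a point. Then $\gamma d=d$, and $L\subset d$.
\end{proof}

\subsection{Profiles}

For $h\in H$ and $s\in\R$, let $h(s)\in\Ci$ be the half-line of $h(-s,1)$. This is
an increasing parametrization of a half-circle $(c,c+\pi)$; we write $c=c(h)$.
When $h$ is fixed we identify $h(s)$ with $s$, and $\Hy$ with the corresponding
upper half-plane. Let $h_{t,r}\in H$ be such that $(hh_{t,r})(s)=h(t+rs)$; then
$hh_{t,r}o=t+ir$.

\begin{defin}
A profile is a non-constant function on $\R$ of the form
\[ f_{h,\ell}(s)=\ell[h(s)]\,/\,\eta_{c(h)}[h(s)],\qquad h\in H,\ \ell\in V^\ast. \]
It is normalized if it vanishes at $0$ and has oscillation $1$ on $[-1,1]$. Its
level form at $s$ is $f_{h,\ell}(s)\eta_{c(h)}-\ell$.
\end{defin}

For a profile $f$, let $w(t,r)$ be its oscillation on $[t-r,t+r]$, which is
positive by Lemma~\ref{flat}. Put $w_k(t)=w(t,2^{-k})$. The function
\[ f^{t,r}(s)=\big(f(t+rs)-f(t)\big)/w(t,r) \]
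is a normalized profile.

Since $f_{\gamma h,\gamma\ell}$ is a positive multiple of $f_{h,\ell}$, every
profile can be written with $h\in K$. By Lemma~\ref{flat}, the pairs
$(h,\ell)\in K\times V^\ast$ giving normalized profiles form a compact set. So
\emph{the set of normalized profiles is compact} for locally uniform convergence.
Boundedness, and equicontinuity at $0$ used repeatedly, give constants $C_R$, $C$
and $\alpha>0$ such that, for all profiles,
\begin{equation}\label{holder}
w(t,Rr)\leq C_R\,w(t,r),\qquad w(t,\delta r)\leq C\delta^\alpha w(t,r)
\qquad(\delta\leq1\leq R).
\end{equation}
In particular $w(t,r)\asymp w(t',r')$ when $t+ir$ and $t'+ir'$ are at bounded
distance.

\subsection{Maximum points}

\begin{lem}\label{maxima}
There is an integer $N$ with the following property. Any $2^{-n}$-separated subset
of $[-1,1]$ on which a profile attains its supremum over $\R$ has at most $N(n+1)$
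elements.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the compact set of pairs $(h,\ell)$, where $h\in K$ and $\ell$
is a unit form, non-negative on $h(\R)$ and vanishing at $h(0)$ and $h(1)$.

\emph{Fact: if $(h,\ell)$ and $(h',\ell')$ are close enough in $\mathcal P$, then
$c(h)=c(h')$.} Let $a,b,a',b'$ be the points $h(0),h(1),h'(0),h'(1)$. Both forms
are non-negative at these four points, and there is a sign $\epsilon$ such that
$\epsilon\ell$ and $\epsilon\ell'$ are both direct. If $(a,b)=(a',b')$, then
$\ell=\ell'$. Otherwise, up to exchanging the pairs, some $x\in\{a',b'\}$ lies in
$(a,b)$. Since $\ell[x]\geq0$ we have $\epsilon\ell_{ab}[x]\geq0$. But
\eqref{kappa} for $\ell'$ gives
\[ \epsilon\ell_{ab}[x]=|\kappa_x|\big(\eta_x[a]\ell'[b]-\ell'[a]\eta_x[b]\big), \]
with $\eta_x[a]<0<\eta_x[b]$. Hence $\ell'[a]=\ell'[b]=0$, and again $\ell=\ell'$.
If $c(h)\neq c(h')$, the odd function $\ell$ is non-negative on two different
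half-circles, so it vanishes on an arc. This contradicts Lemma~\ref{flat} and
proves the Fact.

Choose $\delta<1$ such that $2\delta$ is less than the systole of $\Sigma$.
Partition $\mathcal P$ into finitely many pieces so small that, for two pairs in
the same piece, the Fact applies and $h^{-1}h'=h_{t,r}$ with
$|t|,|\log r|<\delta$.

Now let $t_0<t_1<\dots$ be points as in the statement, for a profile $f$, and write
$\sup f-f=f_{h,\ell}$. Put $r_i=t_{i+1}-t_i$ and $h_i=hh_{t_i,r_i}$, and choose
$\gamma_i\in\Gamma$ with $\gamma_ih_i\in K$. After scaling the form,
$(\gamma_ih_i,\gamma_i\ell)$ belongs to $\mathcal P$. Assume that $i<j$ give the
same piece and that $|\log(r_i/r_j)|<\delta$. Then $\gamma_i^{-1}\gamma_j$ fixes
$c(h)$ and has translation length less than $2\delta$, so it is trivial. Hence
$(t_j-t_i)/r_i<\delta$, which is absurd. As $2^{-n}\leq r_i\leq2$, the number of
indices is $O(n+1)$.
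\end{proof}

Given $R$ and $\eps$, we say that $t$ is a \emph{peak of $f$ at scale $r$} if
$f^{t,r}\leq2\eps$ on $[-R,R]$. Dyadic intervals of \emph{order} $k$ are the
intervals $[t,t+2^{-k})$, $t\in2^{-k}\Z$.

\begin{lem}\label{peaks}
There are $R\geq1$, $\eps>0$ and $C$ such that, for every profile and every dyadic
interval of order $j\leq k$, the points of this interval which are peaks at all
scales $2^{-i}$, $j\leq i<k$, meet at most $C2^{\alpha(k-j)/2}$ dyadic intervals
of order $k$.
\end{lem}

\begin{proof}
Fix $n\geq1$ with $2N(n+1)\leq2^{\alpha n/2}$. By iteration, it is enough to find
$R$ and $\eps$ such that, in an interval of order $i$, the peaks at scale $2^{-i}$
meet at most $2N(n+1)$ intervals of order $i+n$. If this fails with
$R=1/\eps\to\infty$, keep every other interval: we get $N(n+1)+1$ peaks which are
$2^{-i-n}$-separated. Rescale at one of them and pass to the limit. By
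\eqref{holder} they all become maximum points over $\R$ of the limit profile,
against Lemma~\ref{maxima}.
\end{proof}

The constants $R$ and $\eps$ are now fixed. They do not depend on the profile.

\subsection{The visible part}

Let $f$ be a profile, $J$ a compact interval and $s_0<\min J$. Put
$m(t)=\max_{[s_0,t]}f$. The points where $f=m$ are those seen by an observer
looking horizontally from the left. For $A\geq1$, let
\[ E_k(A)=\{t\in J\cap2^{-k}\Z:\ f(t)\geq m(t)-A\,w_k(t)\}. \]
We say that $t\in J$ is \emph{rising at order $j$} if
$m(t+R2^{-j})-m(t)\geq\eps\,w_j(t)$.

\begin{prop}\label{visible}
\begin{enumerate}
\item For each $A$, the sums $\sum_{t\in E_k(A)}w_k(t)$, $k\geq0$, are bounded.
\item Assume that $m$ is not constant on $J$. There are $D,\delta>0$ such that for
every large $k$ one can find $j\in[k-D,k]$ and a set $T$ of points rising at order
$j$, at most one in each dyadic interval of order $j$, with
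$\sum_{t\in T}w_j(t)\geq\delta$.
\item The points of $J$ where $f=m$ and which rise at only finitely many orders
are mapped by $f$ to a null set.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $k_0\geq0$ with $R2^{-k_0}<\min J-s_0$. For each dyadic interval of order
$j\geq k_0$, take the supremum of $w_j$ over its points rising at order $j$, and
let $S_j$ be the sum of these suprema. Each is at most $\eps^{-1}$ times the
increment of the monotone function $m$ over the interval extended by $R2^{-j}$.
The extended intervals have bounded overlap, so $S_j$ is bounded.

Choose $d$ such that $Aw_k\leq\eps w_i$ whenever $i\leq k-d$. If $t\in E_k(A)$ is
not rising at an order $i\in[k_0,k-d]$, then on $[t-R2^{-i},t+R2^{-i}]$
\[ f\leq m(t)+\eps w_i(t)\leq f(t)+2\eps w_i(t), \]
so $t$ is a peak at scale $2^{-i}$. Sort the points of $E_k(A)$ by the last order
$j\in[k_0,k]$ at which they rise. By Lemma~\ref{peaks}, an interval of order $j$
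contains $O(2^{\alpha(k-j)/2})$ points with last order $j$, and each of them has
$w_k\lesssim2^{-\alpha(k-j)}w_j$. In the same way, $O(2^{\alpha k/2})$ points rise
at no order in $[k_0,k]$. Therefore
\begin{equation}\label{main}
\sum_{t\in E_k(A)}w_k(t)\ \lesssim\ 2^{-\alpha k/2}+
\sum_{j=k_0}^k2^{-\alpha(k-j)/2}S_j.
\end{equation}
This proves the first item.

If $t\in J\cap2^{-k}\Z$ and $m(t+2^{-k})>m(t)$, then
$m(t+2^{-k})\leq f(t)+w_k(t)$. So $t\in E_k(1)$, and the increment of $m$ is at
most $w_k(t)$. Hence, if $m$ is not constant on $J$, the left side of \eqref{main}
with $A=1$ is bounded away from $0$ for large $k$. Since the $S_j$ are bounded,
one of $S_{k-D},\dots,S_k$ is bounded away from $0$, for a suitable $D$. This
proves the second item.

Finally, a point where $f=m$ and which rises at no order $\geq j\geq k_0$ is a peak
at all scales $2^{-i}$, $i\geq j$. For fixed $j$, these points lie in
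$O(2^{\alpha k/2})$ intervals of order $k$, whose images have length
$O(2^{-\alpha k})$.
\end{proof}

The next lemma says that a visible point remains visible when the observer climbs.
It will allow us to use only finitely many observers.

\begin{lem}\label{climb}
Let $(a_0,b_0)$ be a short arc, and $\ell_0\notin\mathcal L$ a form vanishing at
$b_0$. There are a compact neighborhood $\mathcal U$ of $(a_0,b_0,\ell_0)$ and a
profile $f$, in a chart $h$, with the following properties. For
$(a,b,\ell)\in\mathcal U$, the point $b$ is in $h(\R)$ and the level form of $f$
at $b$ is not a multiple of $\eta_b$. If moreover $\ell>0$ on $(a,b)$ and
$\ell[b]=0$, then
\[ f(b)-f(y)\geq\ell[y]/2>0\qquad\mbox{for all } y\in(c(h),b). \]
\end{lem}

\begin{proof}
Take $h$ with $c=c(h)\in(a_0,b_0)$. The forms $\ell_0,\eta_{b_0},\eta_c$ are
independent, so there is $q\in\ker\eta_c$ with $\ell_0(q)<0$ and
$\eta_{b_0}(q)<0$. For $(a,b,\ell)$ near the given triple with $\ell[b]=0$, the
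form $\ell^\sharp=\ell-\frac{\ell(q)}{\eta_b(q)}\eta_b$ vanishes at $q$ and
$\xi_b$, and $\ell^\sharp\geq\ell$ on $(c,b)$. Put $f=f_{h,-\ell_0^\sharp}$. Its
level forms vanish at $q$, and $\eta_b$ does not. The form $\ell^\sharp$ is the
level form at $b$ times a factor $\nu$ close to $1$. Thus
$f(b)-f(y)=\ell^\sharp[y]/(\nu\eta_c[y])$, and $0<\eta_c[y]\leq1$.
\end{proof}

\section{Closed leaves}

Let $\mathcal C$ be the set of $\gamma\neq1$ of positive trace for which one of the
two arcs $(\gamma^-,\gamma^+)$ is a gap. The only line outside $L^\ast$ fixed by an
element $\gamma\neq1$ is its \emph{axis}, which joins its attracting and repelling
points. The antipode of a short gap is not a gap, so $\mathcal C$ is stable under
taking roots. Hence the closed leaves of $\Fo_2$ correspond bijectively to the
conjugacy classes of primitive elements of $\mathcal C$. The return map is the
action of $\gamma^{-1}$ on $P(V^\ast)$ near the axis. Its multipliers are
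$\Lambda(\gamma)=\lambda_1/\lambda_2>1$ and $\lambda_3/\lambda_2<1$. By (P3),
$\log\Lambda(\gamma)\gtrsim|\gamma|$.

\begin{thm}\label{count}
The sum of $\Lambda^{-s}$ over the closed leaves of $\Fo_2$ is finite if and only
if $s>1$.
\end{thm}

\subsection{The upper bound}

\begin{lem}\label{mult}
Let $f$ be a profile in a chart $h$, and $\mathcal K$ a compact set of short arcs
$(a,b)$ with $b\in h(\R)$. For $\gamma$ of positive trace with
$(\gamma^-,\gamma^+)\in\mathcal K$, we have
$w(\gamma^+,e^{-|\gamma|})\lesssim\Lambda(\gamma)^{-1}$. The two sides are
comparable if, for every $(a,b)\in\mathcal K$, the level form at $b$ is not a
multiple of $\eta_b$.
\end{lem}

\begin{proof}
Let $I=[\gamma^+-\delta,\gamma^++\delta]\subset\Ci$, where $\delta$ is small and
depends only on $\mathcal K$ and $h$. The arc $\gamma I\subset I$ has length
$\asymp e^{-|\gamma|}$. If $\ell$ is the level form at $\gamma^+$, then for
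$y\in I$
\[ f(\gamma^+)-f(\gamma y)=\ell(\rho(\gamma)\xi_y)\,/\,\eta_{c(h)}(\rho(\gamma)\xi_y). \]
The unit eigenvectors $v_1,v_2,v_3$ of $\rho(\gamma)$ stay in a compact set of
bases, and the $v_1$-coordinate of $\xi_y$ stays away from $0$. So the denominator
is $\asymp\lambda_1$. By Lemma~\ref{flat}, the supremum over $I$ of the absolute
value of the numerator is $\asymp\|\ell\circ\rho(\gamma)\|$. This is
$\lesssim\lambda_2$ because $\ell(v_1)=0$. Under the last assumption $\ell(v_2)$
stays away from $0$, and it is $\asymp\lambda_2$.
\end{proof}

\begin{proof}[Proof of the convergence for $s>1$]
Every element of $\mathcal C$ is conjugate to one whose gap is $(c(h),h(0))$ with
$h\in K$. The corresponding triples $(a,b,\ell_{ab})$ are covered by finitely many
neighborhoods $\mathcal U$ given by Lemma~\ref{climb}. Fix one of them, with its
profile $f$, and take $J$ large. If the triple of $\gamma\in\mathcal C$ is in
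$\mathcal U$, then $f(\gamma^+)=m(\gamma^+)$. Let
$2^{-k-1}<e^{-|\gamma|}\leq2^{-k}$, and let $t$ be the left endpoint of the dyadic
interval of order $k$ containing $\gamma^+$. Then $t\in E_k(1)$ and
$w_k(t)\asymp\Lambda(\gamma)^{-1}$. The point $\gamma o$ is at bounded distance
from $t+i2^{-k}$, so each $(t,k)$ comes from boundedly many $\gamma$. By
Proposition~\ref{visible}, the sum of $\Lambda(\gamma)^{-1}$ for a given $k$ is
bounded. We conclude since $\log\Lambda(\gamma)\gtrsim k$.
\end{proof}

\subsection{Closing}

\begin{defin}
A window is a pair $(I,U)$, where $I$ is a short closed arc and $U\subset I$ is a
gap of a direct form which is negative at both endpoints of $I$. A window
$(I',U')$ follows $(I,U)$ if $I'$ lies in the interior of $I$ and there is a gap
$(a,b)$ with $U\subset(a,b)\subset I$ and $b\in U'$.
\end{defin}

If $(u,v)$ is short and $\ell_{uv}[x]>0$ for some $x\in(u,v)$, there is a window
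$([u,v],U)$ with $x\in U$: use $\ell_{uv}-\delta(\eta_u-\eta_v)$ with $\delta$
small. By Lemma~\ref{flat}, windows exist, since adding $\pi$ to $u,x,v$ changes
the sign of $\ell_{uv}[x]$.

\begin{lem}\label{closing}
Let $W_0,\dots,W_n$, $n\geq1$, be windows, each following the previous one. If
$W_n=\gamma W_0$ and $W_0=(I_0,U_0)$, then $\gamma\in\mathcal C$, and its gap
satisfies $\gamma^+\in I_0\subset(\gamma^-,\gamma^-+\pi)$.
\end{lem}

\begin{proof}
Since $\gamma$ maps $I_0$ into its interior, it has positive trace and fixed
points placed as stated. Let $(a_i,b_i)$ be the gaps given by the definition, and
extend both sequences by applying the powers of $\gamma$. Then
$a_{i+1}<b_i<b_{i+1}$ and $b_i\to\gamma^+$. So these gaps lie in
$(\gamma^-,\gamma^+)$ and cover $[b_0,\gamma^+)$. Their images by the negative
powers of $\gamma$ cover $(\gamma^-,\gamma^+)$, and Lemma~\ref{union} applies.
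\end{proof}

Put $\eps_1=\eps/(2C_{R+1})$.

\begin{lem}\label{finite}
There are a finite set $\mathcal W$ of windows and $S>0$ with the following
property. Let $h\in K$, and let $\ell$ be a direct form vanishing at $h(0)$ and at
some $h(s)$, $s<-S$. If $g=f_{h,-\ell}$ is normalized and
$\max_{[0,R]}g\geq\eps_1$, there is $(I,U)\in\mathcal W$ with $h(0)\in U$ and
$I\subset h([-S,S])$.
\end{lem}

\begin{proof}
Let $K_1$ be the compact set of $h\in K$ such that the normalized profile defined
by a positive multiple of $-\ell_{c(h)h(0)}$ reaches $\eps_1/2$ on $[0,R]$. As
$s\to-\infty$, $\ell_{h(s)h(0)}$ tends to $\ell_{c(h)h(0)}$ uniformly on $K$. So
for large $S$ the hypotheses imply $h\in K_1$.

For $h\in K_1$ there is $v\in h((0,R])$ with $\ell_{c(h)h(0)}[v]<0$, that is,
$\ell_{c(h)v}[h(0)]>0$. This remains true if $c(h)$ is replaced by a nearby
$u\in h(\R)$. We get a window with $h(0)\in U$ and $I\subset h((-S,S))$ for some
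$S$. These conditions are open in $h$, and we conclude by compactness.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the divergence for $s=1$]
Let $W=(I,U)$ be any window, with form $\ell$. Choose a chart with
$I\subset h(\R)$, a point $s_0\in U$, and put $f=f_{h,-\ell}$. For $\theta$ in a
small interval $[0,3\theta_0]$, the form $\ell_\theta=\ell+\theta\eta_{c(h)}$ is
direct and negative at the endpoints of $I$. It has a gap $(a_\theta,b_\theta)$
between $U$ and $I$, and $b_\theta$ is the first point after $s_0$ where
$f=\theta$. Apply the second item of Proposition~\ref{visible} to
$J=[b_{\theta_0},b_{2\theta_0}]$. For large $k$ we get $j$ and $T$; put
$r=2^{-j}$.

For $t\in T$, let $\theta$ be the midpoint of $[m(t),m(t+Rr)]$, and let
$t'=b_\theta\in[t,t+Rr]$. Then $f^{t',r}$ reaches $\eps_1$ on $[0,R]$, and
$(a_\theta-t')/r<-S$ if $k$ is large. Choose $\gamma_t\in\Gamma$ with
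$\gamma_t^{-1}hh_{t',r}\in K$. Lemma~\ref{finite} gives
$W_t=(I_t,U_t)\in\mathcal W$ with
\[ b_\theta\in\gamma_tU_t,\qquad\gamma_tI_t\subset[t'-Sr,t'+Sr]. \]
For large $k$, \emph{the window $\gamma_tW_t$ follows $W$.} In particular
$\mathcal W$ is not empty.

Draw an arrow from $W'\in\mathcal W$ to $W''\in\mathcal W$ when a translate of
$W''$ follows $W'$. Since $\mathcal W$ is finite, we can choose $W\in\mathcal W$
which can be reached from every $W'$ that it reaches. For each such $W'$, fix a
chain of windows, each following the previous one, from $W'$ to a translate
$\omega(W')W$. Apply the construction above to this $W$. By Lemma~\ref{closing},
\[ \beta_t=\gamma_t\,\omega(W_t)\in\mathcal C\qquad\mbox{for all }t\in T. \]

The point $\beta_t^+\in\gamma_tI_t$ is within $O(r)$ of $t$, and
$I\subset(\beta_t^-,\beta_t^-+\pi)$. So the arcs $(\beta_t^-,\beta_t^+)$ stay in a
compact set $\mathcal K$ of short arcs, independent of $k$. The point $\beta_to$
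is at bounded distance from $t+ir$. Hence $|\beta_t|=k\log2+O(1)$, and the fibers
of $t\mapsto\beta_t$ have bounded size. By Lemma~\ref{mult},
$\sum_{t\in T}\Lambda(\beta_t)^{-1}\gtrsim\sum_{t\in T}w_j(t)\gtrsim1$.

A conjugacy class of length $O(k)$ has $O(k)$ elements with arc in $\mathcal K$.
So the classes of $\mathcal C$ of length $k\log2+O(1)$ contribute $\gtrsim1/k$ to
$\sum\Lambda^{-1}$, and the sum over all classes of $\mathcal C$ is infinite. The
contribution of proper powers is $\lesssim\sum\Lambda^{-2}$, which is finite.
\end{proof}

\section{Entropy}

\subsection{The speed of the leaves}\label{beam}

Let $z_0=([q],[\ell_0])\in\Omega$, where $\ell_0$ is direct and $q$ is on the arc
from $\xi_a$ to $\xi_b$ given by a gap $(a,b)$. Choose $c\in(a,b)$ with
$\eta_c(q)=0$, and a chart $h$ with $c(h)=c$. For $\theta$ in a small compact
interval around $0$, put
\[ \ell_\theta=\ell_0+\theta\eta_c,\qquad z_\theta=([q],[\ell_\theta]),\qquad
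f=f_{h,-\ell_0}. \]
We call $(z_\theta)$ a \emph{beam}. It is a neighborhood of $z_0$ in its leaf of
$\Fo_1$. The leaf of $\Fo_2$ through $z_\theta$ corresponds to the gap of
$\ell_\theta$ containing $c$. The profile $f$ tends to $\pm\infty$ at $\pm\infty$,
and this gap ends at the first point $b_\theta$ where $f=\theta$.

For $k\in\Z$ and $t\in2^{-k}\Z$, the \emph{box} $B(t,k)$, of order $k$, is the
union of the sets $\gamma F$ with $d(\gamma o,t+i2^{-k})\leq2$. Every $\gamma F$
is one of the pieces of some box, and a box has boundedly many pieces. A leaf is a
segment, travelled injectively at a speed bounded below on $F$. So the total time
that it spends in a box is uniformly bounded.

\begin{lem}\label{visit}
Given the beam, there are $A$, $k_1$ and $J$ such that, if the forward orbit of
$z_\theta$ meets a piece $\gamma F$ of $B(t,k)$, then
\[ k\geq k_1,\qquad|f(t)-\theta|\leq Aw_k(t),\qquad t\in E_k(A) \]
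(for any $s_0<\min J$), and the curve $\theta\mapsto\gamma^{-1}[\ell_\theta]$ has
speed $\gtrsim1/w_k(t)$ at $\theta$.
\end{lem}

\begin{proof}
No line $[\ell_\theta]$ contains $[\xi_c]$. By Lemma~\ref{limit}, the points
$\gamma o$ do not accumulate at $c$. So $t$ and $r=2^{-k}$ are bounded, which
defines $J$ and $k_1$.

The element $h'=\gamma^{-1}hh_{t,r}$ stays in a compact set. Write
$f^{t,r}=f_{h',\ell'}$. The pair $(\eta_{c(h')},\ell')$ stays in a compact set of
independent pairs, and
\[ \gamma^{-1}[\ell_\theta]=[u\,\eta_{c(h')}-\ell'],\qquad u=(\theta-f(t))/w_k(t). \]
This line belongs to a flag of $F$, so it stays away from $L^\ast$. Hence $u$ is
bounded, and the speed is as stated.

Next, $(b_\theta-t)/r$ is bounded below. Otherwise, along a sequence,
$\gamma^{-1}c$ and $\gamma^{-1}b_\theta$ have the same limit $x\in\Ci$. On the
forward half-leaf, $\eta_c\geq0\geq\eta_{b_\theta}$. Applying $\gamma^{-1}$, we get
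in the limit a flag $(p,d)\in F$ with $p\in[\eta_x]$ and $[\xi_x]\in d$, which is
impossible in $\Omega$. Therefore $f\leq\theta$ on $(-\infty,t-O(r)]$. Since $u$
is bounded, $m(t)\leq f(t)+O(w_k(t))$.
\end{proof}

Let $\tau_n(\theta)$ be the first time at which the forward orbit of $z_\theta$
meets a box of order greater than $n$. By Lemma~\ref{visit} and
Proposition~\ref{visible}, for $n\geq1$,
\begin{equation}\label{time}
\int\tau_n(\theta)\,d\theta\ \lesssim\ \sum_{k=k_1}^n\ \sum_{t\in E_k(A)}w_k(t)
\ \lesssim\ n.
\end{equation}

\begin{prop}\label{entropy}
The flow $\psi^\tau$ has positive topological entropy.
\end{prop}

\begin{proof}
Take a small beam. By \eqref{time}, there is $C$ such that $\tau_n\leq Cn$ on a set
$G_n$ containing half of the parameters. Let $\delta$ be so small that every
$\delta$-ball of $\Omega$ lies in a translate of $F$, and that $\delta$-close
orbits in $M$ starting on the beam lift to $\delta$-close orbits. Let
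$\theta\in G_n$, and assume that the orbits of $z_\theta$ and $z_{\theta'}$ are
$\delta$-close up to time $Cn$. At time $\tau_n(\theta)$ they lie in a common box
of order at least $n-O(1)$. By Lemma~\ref{visit} and \eqref{holder},
$|\theta-\theta'|\lesssim2^{-\alpha n}$. So $G_n$ provides $\gtrsim2^{\alpha n}$
orbits which are $(Cn,\delta)$-separated.
\end{proof}

\subsection{The dichotomy}

\begin{thm}\label{dichotomy}
For any non-hyperconvex Anosov representation, the following are equivalent:

-- $L$ is a projective line,

-- $\Fo_2$ is topologically conjugate to the strong stable foliation of an Anosov
flow,

-- $\Fo_2$ is minimal,

-- $\Fo_2$ is uniquely ergodic,

-- $\Fo_2$ has no closed leaf,

-- $\Fo_2$ has zero topological entropy.

\noindent The same holds for $L^\ast$ and $\Fo_1$.
\end{thm}

\begin{proof}
If $L$ is a line, the conjugacy, the minimality and the unique ergodicity are in
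\cite[\S 4.2, \S 6.2, \S 6.3]{Ba2}, applied to the dual representation. There is
then no closed leaf. The entropy vanishes, because a smooth non-singular flow of
positive entropy on a closed $3$-manifold has periodic orbits \cite{Ka,LS}. If $L$
is not a line, the five other properties fail by Theorem~\ref{count} and
Proposition~\ref{entropy}.
\end{proof}

\section{Physical measures}

Lyapunov exponents will refer to the normal bundle $\mathcal N$ of $\Fo_2$. At a
flag with line $[\ell]$, it is the tangent plane of $P(V^\ast)$ at $[\ell]$. Each
of its directions is tangent to the pencil of lines through a point of $[\ell]$.

\begin{defin}
A point $z$ is regular if:

-- the time averages along its forward orbit converge to an ergodic measure
$\mu_z$, with exponents $\chi^-<0<\chi^+$,

-- the direction of the pencil through the end of its leaf has forward exponent
$\chi^-$, and all other directions have forward exponent $\chi^+$.
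\end{defin}

\begin{thm}\label{physical}
Lebesgue almost every point of $M$ is regular. Outside a null set, $\mu_z$ takes
finitely many values.
\end{thm}

\subsection{Stable segments}

For unit $\ell\in V^\ast$ and $q\in\ker\ell$, the derivative of $\gamma^{-1}$ at
$[\ell]$ has Jacobian $\|\gamma^{-1}\ell\|^{-3}$, and it dilates the pencil through
$[q]$ by
\begin{equation}\label{dilate}
\|\rho(\gamma)^{-1}q\|\,/\,\|\gamma^{-1}\ell\|^2 .
\end{equation}
In the next two lemmas, $z$ has line $[\ell]$ and end $[\xi_b]$, and
$\psi^\tau z\in\gamma_\tau F$.

\begin{lem}\label{regular}
For any invariant measure, almost every point with a positive exponent is regular.
\end{lem}

\begin{proof}
Let $z$ be generic for its ergodic component, in the sense of Birkhoff and
Oseledets. A positive exponent forces $d(o,\gamma_\tau o)\gtrsim\tau$ for large
$\tau$. Let $\sigma_i$ be the singular values of $\rho(\gamma_\tau)$. By
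Lemma~\ref{limit}, $\gamma_\tau o\to b$. So by (P3), for each
$[q]\neq[\xi_b]$ on $[\ell]$, the factor \eqref{dilate} is
$\asymp\sigma_3^{-1}\|\gamma_\tau^{-1}\ell\|^{-2}$, which is the largest possible
size. The smallest singular value of the derivative is thus
$\asymp\sigma_3/\|\gamma_\tau^{-1}\ell\|$. The form least dilated by
$\gamma_\tau^{-1}$ tends to $[\eta_b]\neq[\ell]$, so
$\|\gamma_\tau^{-1}\ell\|\gtrsim\sigma_2$. By (P3), $\chi^-<0$. The corresponding
direction can only be the pencil through $[\xi_b]$.
\end{proof}

\begin{lem}\label{stable}
Let $z$ be regular. Every leaf with end $[\xi_b]$ is regular, with the same
measure $\mu_z$. For all small $u\in\R$, the leaf carried by $[\ell+u\eta_b]$ and
passing near $z$ has end $[\xi_b]$.
\end{lem}

\begin{proof}
The line $\gamma_\tau^{-1}[\ell]$ stays away from $L^\ast$. So the dilatation of
the pencil through $[\xi_b]$ is comparable to
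$\|\gamma_\tau^{-1}\eta_b\|/\|\gamma_\tau^{-1}\ell\|$, and this ratio decays
exponentially. Fix a smooth invariant family of small discs transverse to the
flow. For any $u$ and large $\tau$, the disc at $\psi^\tau z$ contains a flag with
line $[\ell+u\eta_b]$, exponentially close to $\psi^\tau z$. If $u$ is small, this
holds for all $\tau\geq0$. These flags run along one leaf, at a speed tending to
that of the flow. This leaf has the same time averages as $z$. It has the same end
by Lemma~\ref{limit}, and the same exponents by \eqref{dilate} and (P3). Finally,
every line through $[\xi_b]$ outside $L^\ast$ is some $[\ell+u\eta_b]$, and it
carries at most one leaf with end $[\xi_b]$.
\end{proof}

We call the set of lines $[\ell+u\eta_b]$, $|u|\leq\delta$, given by the second
statement, a \emph{stable segment} of $z$. For points in one small flow box, two
stable segments are collinear or disjoint, since a leaf has only one end. The
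following elementary fact will replace the absolute continuity theorem.

\begin{lem}\label{lip}
Consider affine functions on an interval $I$, with disjoint graphs and with slopes
in a compact interval $Q$. Let $I'$ be a compact interval in the interior of $I$.
There is a Lipschitz function $s$ on $I'\times\R$ whose level sets are segments,
among which are the given graphs. It is uniformly bi-Lipschitz on the lines whose
direction stays away from the slopes in $Q$.
\end{lem}

\begin{proof}
Take the closure of the family. Fill its gaps by linear interpolation, and complete
it by translating the extreme graphs. A non-negative affine function on $I$ varies
on $I'$ by a bounded factor. So the vertical distance between two graphs is the
same all along $I'$, up to a bounded factor. Let $s$ be the height of the graph
above a fixed point of $I'$.
\end{proof}

\subsection{Almost every point is regular}

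By Fubini's theorem it is enough to consider a beam. Assume that the set $E$ of
$\theta$ for which $z_\theta$ is not regular has positive measure. The flow lifts
to the compact manifold $P(\mathcal N)$. Let $\hat z_\theta\in P(\mathcal N)$ be
the direction of the beam at $z_\theta$, and
\[ \nu_n=\frac1n\int_E\int_0^{\tau_n(\theta)}
\delta_{\psi^\tau\hat z_\theta}\;d\tau\,d\theta. \]
By \eqref{time} these measures have bounded mass. Along a subsequence they
converge to a measure $\nu$, which is invariant since the boundary terms are
$O(1/n)$.

Let $\varphi$ be the continuous function on $P(\mathcal N)$ giving the
infinitesimal rate of dilatation of a direction. By Lemma~\ref{visit} and
\eqref{holder}, at time $\tau_n(\theta)$ the direction $\hat z_\theta$ has been
dilated by $\gtrsim2^{\alpha n}$. Hence $\int\varphi\,d\nu>0$. By Birkhoff's
theorem and Lemma~\ref{regular}, $\nu$ gives positive mass to the pairs formed by
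a regular point and a direction which is not the stable one.

By Lusin's theorem, we find a compact set $Y$ of such pairs with $\nu(Y)>0$, on
which the stable segments have a uniform size and vary continuously. Shrinking
$Y$, we may assume that it lies in an arbitrarily small open set $O$, which we lift
above $F$. Lemma~\ref{lip} then gives a function $s$ on $O$, depending only on the
line of the flag, with two properties. It is uniformly bi-Lipschitz along the
pencils defined by the points of $O$. Moreover every point of $O$ where $s$ takes
a value in $s(Y)$ lies on a stable segment of $Y$, hence is regular. So
$\nu_n(O\cap s^{-1}(s(Y)))=0$.

Let $U\subset\R$ be a Borel set. If the beam meets $\gamma O$ before time
$\tau_n$, then $\gamma F$ is a piece of a box $B(t,k)$ with $k\leq n$. By
Lemma~\ref{visit}, the parameters $\theta$ whose orbit meets
$\gamma(O\cap s^{-1}(U))$ have measure $\lesssim w_k(t)\,|U|$. Summing as in
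\eqref{time}, we get $\nu_n(O\cap s^{-1}(U))\lesssim|U|$, uniformly in $n$. For
every open set $U\supset s(Y)$, it follows that
\[ \nu(Y)\leq\liminf\nu_n(O\cap s^{-1}(U))\lesssim|U\setminus s(Y)|. \]
The right side can be made arbitrarily small, a contradiction.

\subsection{Finiteness}

Consider a Borel set of measures which contains $\mu_z$ for a set of $z$ of positive
volume. Let $Z\subset\Ci$ be the set of $b$ such that $[\xi_b]$ is the end of a
regular leaf with measure in this set. It is $\Gamma$-invariant and analytic, hence
measurable. By Lemma~\ref{stable}, disjoint sets of measures give disjoint sets
$Z$. So it is enough to bound the number of pairwise disjoint sets $Z$.

Let $\mathcal T$ be the compact set of triples $(c(h'),h'(s),\ell')$ such that
$h'\in K$, $s\in[0,R]$, the form $\ell'$ vanishes at $c(h')$ and $h'(s)$, and
$u-f_{h',\ell'}$ is a normalized profile for some $u\in[0,\eps]$. Cover it by the
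interiors of finitely many neighborhoods $\mathcal U_i$ from Lemma~\ref{climb},
with profiles $f_i$. These do not depend on $Z$.

Choose a beam for which $E=\{\theta:b_\theta\in Z\}$ has positive measure, and take
$s_0$ so far to the left that $m(t)=\max_{(-\infty,t]}f$ on $J$. By the third item
of Proposition~\ref{visible}, $E$ has a density point $\theta$ such that
$b_\theta$ rises at infinitely many orders. Take a large such order $j$, put
$r=2^{-j}$, and choose $\gamma$ with $h'=\gamma^{-1}hh_{b_\theta,r}\in K$. For
$u\in[0,\eps]$, the profile $g=f^{b_\theta,r}$ first reaches $u$ at a point
$s_u\in[0,R]$. Put $x_u=h'(s_u)$, and define $\ell'_u$ by $f_{h',\ell'_u}=u-g$.
This form is positive on $(c(h'),x_u)$ and vanishes at $x_u$. It also vanishes at
$\rho(\gamma)^{-1}q$, whose direction approaches $[\xi_{c(h')}]$ as $j\to\infty$,
by (P3). Hence for large $j$ all the triples $(c(h'),x_u,\ell'_u)$ lie in
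$\bigcup\mathcal U_i$.

Since $\theta$ is a density point, $x_u\in Z$ for at least half of the $u$. So for
some $i$, the $u$ with $x_u\in Z$ and with triple in $\mathcal U_i$ have measure
$\gtrsim1$. For two of them, $u<u'$, Lemma~\ref{climb} gives
\[ f_i(x_{u'})-f_i(x_u)\geq\ell'_{u'}[x_u]/2\gtrsim u'-u. \]
It also says that $x_u$ is the first point where $f_i$ takes the value
$f_i(x_u)$. Thus, in a fixed bounded interval, the values which $f_i$ first takes
at a point of $Z$ form a set of measure $\gtrsim1$, with a constant independent of
$Z$. For a given $i$, disjoint sets $Z$ give disjoint sets of values. This bounds
their number, and proves Theorem~\ref{physical}.\qed

\subsection{The volume preserving case}

\begin{thm}\label{volume}
Assume that $\rho(\Gamma)$ fixes a non-zero vector of $V$, and that $L$ is not a
projective line. Then $\psi^\tau$ preserves a smooth volume, which is ergodic and
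has positive entropy. In particular, almost every leaf of $\Fo_2$ is dense.
\end{thm}

\begin{proof}
See Appendix A.
\end{proof}

\section{The invariant M\"obius bands}

Let $\Mo$ be the M\"obius band of flags $(p,d)$ with $p\in L$ and
$d\notin L^\ast$, and $\Mo^\ast$ the dual one. In this section $x,y,\dots$ denote
points of $\partial\Hy$. The fiber $\Mo_x$ of $\Mo$ over $x$ is an affine line. It
is identified with the pencil $D_x\subset P(V^\ast)$ through $[\xi_x]$, with
$[\eta_x]$ removed. For $y\neq x$, let $z(x,y)\in\Mo_x$ be the flag whose line
contains $[\xi_y]$. Primes refer to a second non-hyperconvex Anosov representation
$\rho'$ of $\Gamma$.

\begin{thm}\label{rigid}
Assume that $L$ is not a projective line. If there is an equivariant homeomorphism
$\Phi:\Mo\to\Mo'$, then $\rho$ and $\rho'$ are conjugate in $G$.
\end{thm}

\begin{proof}
\emph{Fact 1: $\Phi(\Mo_x)=\Mo'_x$ and $\Phi(z(x,y))=z'(x,y)$.} An element
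$\gamma\neq1$ has two fixed points in $\Mo$. The unstable set of
$z(\gamma^+,\gamma^-)$ is the fiber $\Mo_{\gamma^+}$, which is closed. The unstable
set of $z(\gamma^-,\gamma^+)$ is $\{z(y,\gamma^+):y\neq\gamma^+\}$. The same holds
in $\Mo'$.

Let $\gamma$ have negative trace, for the lift defined by $\rho$. Since
$\lambda_2>0$, a form defining the axis has opposite signs at $y$ and
$\gamma y+\pi$ in $\Ci$, or vanishes at both. These two points lie between the same
two consecutive lifts of $\gamma^\pm$. So the axis meets $L$ at a third point $y$.
Then $z(\gamma^ny,\gamma^+)\to z(\gamma^+,\gamma^-)$, and the second unstable set
is not closed. Hence $\Phi^{-1}(\Mo'_{\gamma^+})=\Mo_{\gamma^+}$, and $\Phi$ also
matches the second unstable sets. These points $\gamma^+$ are dense, and Fact 1
follows by continuity.

The projection $\Mo\to P(V^\ast)\setminus L^\ast$ is proper and onto. By Fact 1,
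$\Phi$ descends to a homeomorphism
$P(V^\ast)\setminus L^\ast\to P(V^\ast)\setminus L'^\ast$, still denoted by $\Phi$,
which maps each $D_x$ onto $D'_x$.

\emph{Fact 2: $\Phi$ is affine on every fiber.} The form $\ell_0$ of a window
changes sign at least three times on a half-circle. By Lemma~\ref{flat}, there are
distinct $x_1,x_2,x_3$ near each of which it takes both signs. So every line close
to $[\ell_0]$ belongs to some $D_y$ with $y$ close to $x_i$; we say that this
pencil has type $i$. In an affine chart of $P(V^\ast)$ around $[\ell_0]$, pencils
of type $i$ are straight lines almost parallel to $D_{x_i}$.

Let $O_n\neq P_n$ tend to $[\ell_0]$ in $D_{x_1}$. Choose pencils of types $2$ and
$3$ through $O_n$. Starting from $P_n$, follow a pencil of type $2$ up to the
chosen one of type $3$, then a pencil of type $1$ up to the chosen one of type $2$,
then a pencil of type $3$ up to a point $Q_n\in D_{x_1}$. For three families of
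parallel lines this is the symmetry about $O_n$. Hence
$Q_n-O_n=-(1+o(1))(P_n-O_n)$. The image of this construction by $\Phi$ is of the
same kind, so $\Phi(O_n),\Phi(P_n),\Phi(Q_n)$ satisfy the same relation. Both
relations also hold in the affine structures of $D_{x_1}$ and $D'_{x_1}$.

Choose $\gamma_n$ with $\gamma_no\to x_2$ and $\gamma_n^{-1}o\to x$; then
$\gamma_n^{-1}x_1\to x$. Let $O\neq P$ in $\Mo_x$, and choose $O_n,P_n$ in
$\Mo_{x_1}$ with $\gamma_n^{-1}O_n\to O$ and $\gamma_n^{-1}P_n\to P$. The lines of
$O$ and $P$ contain points outside $[\eta_x]$. So by (P3), $O_n$ and $P_n$ tend to
$z(x_1,x_2)$, whose line is $[\ell_0]$. The group acts affinely between fibers.
Applying $\gamma_n^{-1}$ to the relations above, we obtain
$\Phi(2O-P)=2\Phi(O)-\Phi(P)$. So $\Phi$ is affine on $\Mo_x$. The set of $x$ with
this property is closed and invariant, and Fact 2 follows.

\emph{Conclusion.} Fix $x\neq y$. The restrictions of $\Phi$ to $D_x$ and $D_y$ are
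projective and agree at their common point. So they are induced by a single
$g\in G$. If $[\xi_t]$ is not aligned with $[\xi_x]$ and $[\xi_y]$, it is the
intersection of the lines of $z(x,t)$ and $z(y,t)$, whence $g[\xi_t]=[\xi'_t]$. By
Lemma~\ref{flat} and continuity, this holds for all $t$. Thus
$g^{-1}\rho'(\gamma)^{-1}g\rho(\gamma)$ fixes $L$ pointwise. Since $L$ is connected
and spans $V$, it is the identity.
\end{proof}

The last step is also a consequence of the main theorem of \cite{KK}.

\begin{cor}\label{q3}
Let $\rho,\rho'$ be non-hyperconvex Anosov representations. If their actions on
$\Mo$, $\Mo'$ are topologically conjugate, as well as their actions on $\Mo^\ast$,
$\Mo'^\ast$, then $\rho$ and $\rho'$ are conjugate in $G$.
\end{cor}

\begin{proof}
If one of the four curves $L,L^\ast,L',L'^\ast$ is not a line, use
Theorem~\ref{rigid} or its dual. The remaining case is due to Barbot
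\cite[\S 6.2, \S 8]{Ba2}.
\end{proof}

\section{Open questions}

Outside the volume preserving case, we have proved that there are finitely many
physical measures, not that there is only one.

\medskip\noindent{\bf Question 1}
\emph{Can $\Fo_2$ have two physical measures? For which $\rho$ does it have a dense
leaf?}

\medskip
Theorem~\ref{count} gives the critical exponent and the divergence at this
exponent, but no asymptotic formula.

\medskip\noindent{\bf Question 2}
\emph{Is the number of closed leaves with $\Lambda\leq T$ comparable to
$T/\log T$?}

\medskip
Finally, our methods leave open the corrected form of Barbot's second question
(see \cite{BCP}).

\medskip\noindent{\bf Question 3}
\emph{Can every non-hyperconvex Anosov representation be joined to a reducible one
by a path of Anosov representations?}

\section*{Appendix A: ergodicity in the volume preserving case}

We prove Theorem~\ref{volume}. Let $e$ be the fixed vector. It is the middle
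eigenvector of every $\rho(\gamma)$, $\gamma\ne1$, so $\mathcal L$ is the plane
$e^\perp$. Up to the sign of $e$, the direct forms are the positive multiples of
the points of the affine plane $\mathbb A=\{\ell:\ell(e)=1\}$. The group preserves
the area of $\mathbb A$, so the flow preserves a smooth volume.

By Theorem~\ref{physical} and its backward counterpart, almost every leaf is
regular in both directions. By Birkhoff's theorem the two measures agree almost
everywhere; we denote them by $\mu$. The entropy of the volume is positive by
Pesin's formula \cite{Pe}. It remains to prove that $\mu$, which takes finitely
many values, is almost everywhere constant.

For a short arc $(u,v)$ containing $x$, let
\[ \Delta(u,x,v)=\{\ell\in\mathbb A:\ \ell[u]<0,\ \ell[x]>0,\ \ell[v]<0\}. \]
This set is open and convex. When $x$ is fixed, we identify a form
$\ell\in\mathbb A$ with $\ell[x]>0$ with the leaf of its gap containing $x$. These
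leaves form an open set.

\medskip
\emph{Fact 1: almost every leaf whose gap contains $x$ lies in some
$\Delta(u,x,v)$.} For almost every leaf, with gap $(a,b)$, the stable and unstable
directions differ. These are the pencils through $[\xi_b]$ and $[\xi_a]$, so the gap
is short. A profile has countably many local extremal values. By Fubini's theorem,
almost every $\ell\in\mathbb A$ therefore takes both signs near each of its zeros.
We can then choose $u<a$ and $v>b$ close to $a$ and $b$.

\medskip
\emph{Fact 2: $\mu$ is almost everywhere constant on $\Delta=\Delta(u,x,v)$.}
Otherwise, since $\Delta$ is connected, some $\ell_0\in\Delta$ is in the essential
supports of two different values. Let $\ell_1=\ell_0+\delta\eta_x\in\Delta$, with
$\delta>0$ small. We find sets $Y_0,Y_1$ of positive area, arbitrarily near
$\ell_0$ and $\ell_1$, on which $\mu$ takes two different values.

Let $\ell\in Y_0$ and $\ell'\in Y_1$ have gaps $(a,b)$ and $(a',b')$. The form
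$\ell'-\ell$ is a positive multiple of $\eta_y$ with $y$ near $x$. Hence
$\ell'[a]<0$ and $\ell[b']<0$. So the form $\ell''\in\mathbb A$ vanishing at $a$ and
$b'$ can be written
\[ \ell''=\ell+r\eta_a=\ell'-r'\eta_{b'},\qquad r,r'>0. \]
All the forms $\ell'-r'\eta_{b'}$, $r'\geq0$, have a gap containing $x$ which ends
at $b'$. By Lemma~\ref{stable} the same holds for small $r'<0$. These half-lines are
therefore collinear or disjoint as $\ell'$ varies. The same is true of the
half-lines $\ell+r\eta_a$, along which the gap begins at $a$. By
Lemma~\ref{stable}, the forward measure of $\ell''$ is $\mu(\ell')$ and its
backward measure is $\mu(\ell)$.

By Lusin's theorem we may assume that $Y_0$ and $Y_1$ are compact and very small,
that the half-lines vary continuously, and that they extend by a uniform length
beyond $Y_0$ and $Y_1$. Lemma~\ref{lip} gives functions $s_0$ and $s_1$ for the two
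families. The sets $s_0(Y_0)$ and $s_1(Y_1)$ have positive length, and $(s_0,s_1)$
is a bi-Lipschitz chart near the crossing points. So the forms $\ell''$ fill a set
of positive area, on which the forward and backward measures differ. This is a
contradiction.

\medskip
\emph{Fact 3: let $x\in\Ci$ lift the attracting point of an element $\gamma$ of
negative trace. Then the union of the sets $\Delta(u,x,v)$ is connected.} Let
$\ell_x\in\mathbb A$ define the axis of $\gamma$, and put
$p(y)=-\ell_x[y]/\eta_x[y]$, a $\pi$-periodic function. The form $\ell_x+r\eta_x$ is
negative at $u$ and $v$ if and only if $p(u)<r<p(v)$. Adding or subtracting an
element of $\mathcal L$ which is positive on $[u,v]$, we see that $\Delta(u,x,v)$ is
non-empty exactly when this interval is, and that two such sets meet if their
intervals meet. So it is enough to check that the intervals cover $\R$.

We have $p(\gamma y)=p(y)/\lambda_3$ with $-1<\lambda_3<0$. By Lemma~\ref{flat},
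$p(y)$ takes arbitrarily large values of both signs as $y$ increases to $x$. Given
$r$, we can thus choose $x-\pi<v-\pi<u<x$ with $p(u)<r<p(v)$.

\medskip
\emph{Conclusion.} The points $x$ of Fact 3 form a countable dense subset of $\Ci$.
For each of them, $\mu$ has a constant value $\mu_x$ on almost all leaves whose gap
contains $x$. If $x$ and $x'$ lie in a common gap, this is the case for an open set
of leaves, so $\mu_x=\mu_{x'}$. The gaps form an open covering of the connected
space $\Ci$. Hence $\mu_x$ does not depend on $x$, and the volume is ergodic.\qed

\end{document}
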